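\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Stable laws for affine random walks:\\ the exact condition on the linear part}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Birkhoff sums of an affine recursion on $\R^d$ with Kesten exponent $\alpha$. We assume the moment conditions of the one-dimensional theory, and no proximality, invertibility or density. For $\alpha<2$, the centred sums are tight at the scale $n^{1/\alpha}$ if and only if the $\alpha$-th moments of the matrix products are bounded. This holds for every irreducible linear part. Under this condition we obtain the tail of the stationary law, convergence to a stable process in the aperiodic case, and a Gaussian limit for $\alpha=2$. Without it, there may be no scalar normalization giving a nontrivial limit.
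\end{abstract}

\section{Introduction and main results}

Let $V=\R^d$ be Euclidean space, and let $(Q_n,M_n)$ be independent copies of a random element $(Q,M)$ of $V\times\End(V)$ with law $\mu$. The matrix $M$ may be singular. We are concerned with
\[
X_0^x=x,\qquad X_n^x=M_nX_{n-1}^x+Q_n,\qquad S_n^x=\sum_{k=1}^nX_k^x .
\]
Write $\bar\mu$ for the law of $M$, $\Gamma$ for the semigroup generated by $\supp\bar\mu$, and $r(g)$ for the spectral radius of $g$. Put $\Pi_0=I$, $\Pi_n=M_n\cdots M_1$, and
\[
\kappa(s)=\lim_n(\E|\Pi_n|^s)^{1/n},\qquad Pf(x)=\E f(Mx+Q),\qquad \Pb f(x)=\E f(Mx).
\]

Stable limits for $S_n^x$ were obtained in \cite{GL08} for $d=1$, in \cite{BDG} for similarities (where semistable laws also occur), and in \cite{DMMZ} under a density assumption. Gao, Guivarc'h and Le Page \cite[Theorem 1.1]{GGL} treated the generic case. Their Condition $C$ asks that $\Gamma\subset GL(V)$ be strongly irreducible and contain a proximal element (condition \emph{i-p}), and that $|M|$, $|M^{-1}|$, $|Q|$ have a moment of order $\alpha+\delta$, where $\kappa(\alpha)=1$. A second proof, by point processes, is given in \cite{GL16b}. It still requires \emph{i-p} and moments beyond the order $\alpha$.

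These hypotheses come from the available theorems on the tail of the stationary law \cite{Kesten,BDGHU,AM,GL16a}. General stable limit theorems such as \cite{BJMW,MW} take regular variation as an assumption. For reducible matrices, tails have been studied in the diagonal case \cite{MeW,Damek} and in the triangular case, where logarithmic factors may appear \cite{DZ,DM}. Our aim is to find the condition on the linear part that is really needed.

Our standing hypothesis is the following condition $H$, for some $\alpha>0$:

\smallskip\noindent
$H_1$\quad $\kappa(\alpha)=1$, and $\kappa(s)<1$ for $0<s<\alpha$;\\
$H_2$\quad $\E(|M|^\alpha\log^+|M|+|Q|^\alpha)<\infty$;\\
$H_3$\quad $\supp\mu$ leaves no proper affine subspace invariant.
\smallskip

The moments in $H_2$ are those used by Kesten and Goldie \cite{Kesten,Goldie} for $d=1$. Condition $H_3$ only says that we work in the affine hull of the stationary law. As is well known, $H_1$ and $H_2$ imply that $R=\sum_{k\ge1}M_1\cdots M_{k-1}Q_k$ and $Z=\sum_{k\geq1}\Pi_k$ converge absolutely a.s.\ and have all moments of order $s<\alpha$. The law $\eta$ of $R$ is the unique $P$-stationary probability. We shall also consider two properties of $\bar\mu$, boundedness and aperiodicity:

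\smallskip\noindent
$(B)$\quad $\sup_n\E|\Pi_n|^\alpha<\infty$.\\
$(A)$\quad If $\tau\in\R\setminus\{0\}$ and $F:V\to\mathbb C$ is continuous, with $\Pb F=F$ and $F(tx)=t^{\alpha+i\tau}F(x)$ for all $t>0$, then $F=0$.
\smallskip

For $d=1$, $(B)$ always holds and $(A)$ is the usual non-arithmeticity of $\log|M|$.

For a function $f$ and a measure $\Lambda$ on $V\setminus\{0\}$, set $f_t(x)=t^\alpha f(x/t)$ and $\Lambda_t(f)=\Lambda(f_t)$. They are called $\alpha$-homogeneous if $f_t=f$, resp.\ $\Lambda_t=\Lambda$, for all $t>0$. We call $\Lambda$ \emph{invariant} if $\Lambda(\Pb f)=\Lambda(f)$ for all Borel $f\ge0$ with $f(0)=0$.

\begin{theorem}\label{tail}
Assume $H$. Then $\PP(|R|>t)=O(t^{-\alpha})$ if and only if $(B)$ holds. In that case there is a nonzero invariant Radon measure $\Lambda$ on $V\setminus\{0\}$ such that, for $f\in C_c(V\setminus\{0\})$, the function $y\mapsto\Lambda_{e^y}(f)$ is almost periodic and
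\[
\lim_{t\to\infty}\big(t^\alpha\,\E f(R/t)-\Lambda_t(f)\big)=0 .
\]
If $(A)$ also holds, $\Lambda$ is $\alpha$-homogeneous.
\end{theorem}

Let $\mathcal X_v(x)=e^{i\ip vx}$, $\psi_v(x)=\E\mathcal X_v(Zx)$ and $F_v=(\mathcal X_v-1)\psi_v$. Let $\delta(x)$ be $0$, $x/(1+|x|^2)$ or $x$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. For $\alpha<2$ put
\[
C_\Lambda(v)=\int\big(F_v(x)-i\ip v{\delta(x)}\big)\,d\Lambda(x).
\]
For $\alpha>1$ put $m=\E R$ and $z=\E M$, so that $r(z)\le\kappa(1)<1$. Our main result is the following.

\begin{theorem}\label{main}
Assume $H$ and let $x\in V$.

1) If $\alpha<2$, there exist $b_n\in V$ such that $n^{-1/\alpha}(S_n^x-b_n)$ is tight if and only if $(B)$ holds.

2) Assume $\alpha<2$ and $(B)$. With $t_n=n^{1/\alpha}$ and $d_n=n\E\delta(R/t_n)$, we have for all $v$
\[
\E\mathcal X_v(S_n^x/t_n-d_n)-\exp C_{\Lambda_{t_n}}(v)\longrightarrow0,
\]
and no limit point of the laws of $S_n^x/t_n-d_n$ is a Dirac mass. If $(A)$ holds, the finite-dimensional laws of $(S^x_{\lfloor nu\rfloor}/t_n-ud_n)_{u\ge0}$ converge to those of the $\alpha$-stable L\'evy process with exponent $C_\Lambda$.

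3) Assume $\alpha=2$ and $(B)$. Then $\Sigma=\lim_{t\to\infty}(\log t)^{-1}\E[RR^*;|R|\le t]$ exists. The finite-dimensional laws of $(S^x_{\lfloor nu\rfloor}-num)/\sqrt{n\log n}$ converge to those of a Brownian motion with covariance
\[
\tfrac12(I-z)^{-1}\,\E[(M-z)\Sigma(M-z)^*]\,(I-z^*)^{-1}\ne0 .
\]

4) In 2) under $(A)$, and in 3), the limit is degenerate in the direction $v$ if and only if $\ip v{Zy}$ is non-random for every $y\in\supp\Lambda$. If $\Gamma$ is irreducible, the limit is fully nondegenerate if and only if there is no $u\ne0$ with $M^*u$ non-random.
\end{theorem}

If $E$ is a quotient of two $\Gamma$-invariant subspaces, let $\kappa_E$ be the function $\kappa$ of the induced action. We call $E$ \emph{critical} if $\kappa_E(\alpha)=1$, and \emph{subcritical} otherwise.

\begin{pro}\label{crit}
Assume $H_1$ and $H_2$.

a) $(B)$ holds if $V$ is a direct sum of irreducible $\Gamma$-invariant subspaces.

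b) Under $(B)$, each of the following implies $(A)$.

(i) For every critical $E$, the numbers $\log r(g|_E)$ generate a dense subgroup of $\R$, where $g$ runs over the elements of $\Gamma$ whose eigenvalues of maximal modulus on $E$ are real and nonzero.

(ii) $\Gamma\cap GL(V)$ is strongly irreducible and is not conjugate to a semigroup of similarities.
\end{pro}

Thus, for $d>1$, Condition $C$ implies $H$, $(B)$ and $(A)$. In the theorem of \cite{GGL} one may drop the extra $\delta$ and all moments of $M^{-1}$, and replace proximality by the exclusion of similarities.

One would like a limit theorem with no condition on the linear part at all, at the price of another normalization. This is false.

\begin{theorem}\label{counter}
Let $0<\alpha<p<2$. There is a law $\mu$ on the affine group of $\R^3$ satisfying $H$ and $(A)$, with $\E(|M|^q+|M^{-1}|^q+|Q|^q)<\infty$ for all $q<p$, such that $(S_n^0-b_n)/s_n$ converges in law to a non-Dirac limit for no choice of $s_n>0$ and $b_n\in\R^3$.
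\end{theorem}

\begin{remark}~

a) For $\alpha>2$ the normal limit is classical and needs neither $(A)$ nor $(B)$. Indeed, for the stationary chain, $(I-z)(S_n-nm)-z(X_0-X_n)$ is a sum of stationary ergodic square-integrable martingale differences.

b) Assertion 4 corrects the claim in \cite[Theorem 1.1]{GGL} that the limit is always fully nondegenerate. See Example \ref{AR}.

c) The convergence to a process answers, for finite-dimensional laws, a question raised in \cite{GGL}. We do not treat tightness in path space. For $\alpha=2$ we prove that $(B)$ is necessary for the tail estimate, but not that it is necessary for the normalization $\sqrt{n\log n}$.
\end{remark}

The proofs use neither a spectral gap on projective space nor Kesten's renewal theorem. A maximum principle shows that the $\Pb$-harmonic functions with a given H\"older bound form a compact set, and this replaces both. Several ingredients are borrowed. Identity \eqref{goldie} is the implicit renewal identity of Goldie \cite{Goldie}, and the lower bound in Proposition \ref{limits} adapts an argument of Grincevi\v cius used there. Functions like $e$ in Proposition \ref{green} occur in \cite{Kesten,GL16a} and, for irreducible families, in \cite{Protasov}. The function $\psi_v$ and the form of $C_\Lambda$ come from \cite{GL08,BDG}. Proposition \ref{crit}(b)(ii) is close to the non-arithmeticity results of \cite{GR,GQX}; we prove the form that we need.

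\section{Green function and harmonic functions of the linear random walk}

Here we use only $H_1$ and the moment condition on $M$. Both are inherited by $M^*$ and by every critical $E$. The letters $C,c$ denote positive constants. Put
\[
N(t)=\sum_{n\ge0}\PP(|\Pi_n|>t),\qquad c_s=\sum_{n\ge0}\E|\Pi_n|^s,\qquad
\omega(a)=\E[|M|^\alpha(1+\log|M|);|M|>a].
\]
For $s<\alpha$ we have $N(t)\le c_st^{-s}<\infty$. By submultiplicativity $\E|\Pi_n|^\alpha\ge1$, so $c_s\to\infty$ as $s\uparrow\alpha$. Also $\omega(1)<\infty$ and $\omega(a)\to0$ as $a\to\infty$. Note that $M$ and $M^*$ have the same function $N$.

\begin{lemma}\label{over}
Let $Y_0$ be a nonzero vector or the matrix $I$. Let $Y_n=\Pi_nY_0$, $t\ge|Y_0|$ and $T=\inf\{n:|Y_n|>t\}$.

a) If $N(u)\le Ku^{-\alpha}$ for $0<u\le t/|Y_0|$, then for $a\ge1$
\[
\E[|Y_T|^\alpha;\,T<\infty,\ |Y_T|>at]\le CK|Y_0|^\alpha\omega(a).
\]

b) If $Y_0=I$, $\lambda\ge1$ and $s<\alpha$, then $N(\lambda t)\le c_s\lambda^{-s}\,\E[(|\Pi_T|/t)^s;T<\infty]$.
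\end{lemma}

\begin{proof}
If $T=n+1$ and $|Y_T|>at$, then $|M_{n+1}|>a$ and $t/|M_{n+1}|<|Y_n|\le t$. For $b\geq1$, the interval $(t/b,t]$ is covered by at most $1+\log_2b$ intervals $(u,2u]$ with $u\le t$. For each of them,
\[
\sum_n\E[|Y_n|^\alpha;u<|Y_n|\le2u]\le(2u)^\alpha N(u/|Y_0|)\le2^\alpha K|Y_0|^\alpha .
\]
Since $M_{n+1}$ is independent of $Y_n$, a) follows. For b), only times $n\ge T$ contribute to $N(\lambda t)$. Apply the strong Markov property at $T$ and Markov's inequality.
\end{proof}

For a function $h$ with $h(0)=0$, let $\|h\|=\sup_{x\ne0}|h(x)|/|x|^\alpha$.

\begin{lemma}[Maximum principle]\label{max}
Suppose $N(u)\le Cu^{-\alpha}$ for all $u>0$. Let $h$ be Borel, with $\|h\|<\infty$ and $\Pb h=h$ on $\{|x|\le t\}$. For $0<|x|\le t$, and $T$ as above with $Y_0=x$, we have $h(x)=\E[h(\Pi_Tx);T<\infty]$. Moreover, for $a>1$,
\[
\frac{|h(x)|}{|x|^\alpha}\le C\sup_{t<|y|\le at}\frac{|h(y)|}{|y|^\alpha}+C\|h\|\,\omega(a).
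\]
\end{lemma}

\begin{proof}
The process $h(\Pi_{n\wedge T}x)$ is a martingale, and for $s<\alpha$
\[
\E[|h(\Pi_nx)|;n<T]\le\|h\|\,t^{\alpha-s}\,\E|\Pi_nx|^s\to0 .
\]
Now use Lemma \ref{over}(a) at the levels $1$ and $a$.
\end{proof}

\begin{pro}\label{green}
There are an invariant subspace $W\ne V$ and a continuous $\alpha$-homogeneous function $e$ on $V/W$, positive outside $0$, with $\Pb e=e$. We have $N(t)\ge ct^{-\alpha}$ for $t\ge1$. The following are equivalent: $(B)$; $\sup_{t>0}t^\alpha N(t)<\infty$; $W$ is subcritical.
\end{pro}

\begin{proof}
For $\alpha/2\le s<\alpha$ let $e_s(x)=c_s^{-1}\sum_n\E|\Pi_nx|^s$. The function $e_s^{1/\max(1,s)}$ is even and subadditive, and $e_s(x)\le|x|^s$. So the $e_s$ are equicontinuous on compact sets. The sum of $e_s$ over an orthonormal basis is at least $d^{-s/2}$, and $e_s-\Pb e_s=|x|^s/c_s$. Hence, along some sequence $s_j\uparrow\alpha$, they converge to a nonzero $\alpha$-homogeneous $e\geq0$ with $\Pb e=e$. By subadditivity, $W=\{e=0\}$ is a subspace and $e$ is a function on $V/W$. Since $\Pb e=e$, the subspace $W$ is invariant.

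On $V/W$ we have $e(x)\asymp|x|^\alpha$, and $e(\Pi_nx)$ is a martingale. So on $V/W$ the moments $\E|\Pi_n|^\alpha$ are bounded and $\PP(\sup_n|\Pi_n|>t)\le Ct^{-\alpha}$. Lemma \ref{over}(b) gives $N_{V/W}(t)\le Ct^{-\alpha}$ for $t\geq1$, and this bound is trivial for $t<1$. By Lemmas \ref{max} and \ref{over}(a), for a unit vector $x\in V/W$ and $t\geq1$,
\[
e(x)\le C(at)^\alpha\,\PP(T<\infty)+C\omega(a).
\]
Taking $a$ large, we get $N(t)\ge\PP(T<\infty)\ge ct^{-\alpha}$.

Each of the first two conditions implies $c_s\le C/(\alpha-s)$ for $\alpha/2\le s<\alpha$. For $(B)$, apply H\"older's inequality between the orders $\alpha/2$ and $\alpha$. For the second, use $c_s=s\int_0^\infty t^{s-1}N(t)\,dt$. Since $e=0$ on $W$, it follows that $(\alpha-s_j)\sum_n\E\big|\Pi_n|_W\big|^{s_j}\to0$. If $W$ were critical, this would contradict the lower bound just proved, applied to $W$.

Conversely, let $W$ be subcritical. In $W\oplus W^\perp$ the matrix $M_k$ is triangular, with diagonal blocks $M_k',M_k''$ and corner $J_k$. The diagonal blocks of $\Pi_n$ satisfy both required bounds. The corner of $\Pi_n$ is $\sum_{k=1}^nM_n'\cdots M'_{k+1}J_kM''_{k-1}\cdots M''_1$. Its norm is at most
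\[
\max_{k\le n}\ \xi_{n,k}|M''_{k-1}\cdots M_1''|,\qquad \xi_{n,k}=2(n-k+1)^2|M_n'\cdots M'_{k+1}|\,|J_k| .
\]
The two factors are independent, the law of $\xi_{n,k}$ depends only on $n-k$, and $\sum_j\E\xi_{j,1}^\alpha<\infty$. So the corner has bounded $\alpha$-th moments. The sum over $n$ of the probabilities that its norm exceeds $t$ is at most $\sum_j\E N_{V/W}(t/\xi_{j,1})\le Ct^{-\alpha}$.
\end{proof}

If $V$ is irreducible, then $W=0$ and $(B)$ holds. Applying this to each critical summand proves Proposition \ref{crit}(a).

Fix $\varepsilon=\min(1,\alpha/2)$. Let $\HH_K$ be the set of $G:V\to\mathbb C$ with $\Pb G=G$, $G(0)=0$ and
\begin{equation}\label{hol}
|G(x)-G(y)|\le K|x-y|^\varepsilon\max(|x|,|y|)^{\alpha-\varepsilon}.
\end{equation}
Let $\HH=\bigcup_K\HH_K$. The dilations $G\mapsto G_t$ preserve $\HH_K$ and $\|\cdot\|$.

\begin{pro}\label{liou}
Assume $(B)$. Then $\HH_K$ is compact for $\|\cdot\|$. For $G\in\HH$, the map $y\mapsto G_{e^y}$ is almost periodic and $\|G\|=\limsup_{x\to0}|G(x)|/|x|^\alpha$. Under $(A)$, every $G\in\HH$ is $\alpha$-homogeneous.
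\end{pro}

\begin{proof}
Let $\|G\|_0=\sup_{0<|x|\le1}|G(x)|/|x|^\alpha$. By Lemma \ref{max}, for $G,G'\in\HH_K$,
\[
\|G-G'\|_0\le C\sup_{1<|y|\le a}|G(y)-G'(y)|+CK\omega(a).
\]
By Ascoli's theorem, $\HH_K$ is therefore totally bounded for $\|\cdot\|_0$. Now $\|G_t\|_0\uparrow\|G\|$ as $t\downarrow0$. So a finite subset of $\HH_K$ with mutual $\|\cdot\|$-distances greater than $\rho$ has a dilate with mutual $\|\cdot\|_0$-distances greater than $\rho$. Its cardinality is thus bounded in terms of $\rho$. Since $\HH_K$ is complete, it is compact.

The orbit $y\mapsto G_{e^y}$ is continuous by \eqref{hol}, and it is relatively compact. Bochner's criterion shows that it is almost periodic. Then so is $y\mapsto\sup_{|x|=1}|G_{e^y}(x)|$, which gives the formula for $\|G\|$. The Fourier--Bohr coefficient $\lim_{Y\to\infty}Y^{-1}\int_0^Ye^{i\tau y}G_{e^y}\,dy$ belongs to $\HH_K$ and is homogeneous of degree $\alpha+i\tau$. Under $(A)$ it vanishes for all $\tau\ne0$, so the orbit is constant.
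\end{proof}

Let $\mathcal L$ be the space of bounded Lipschitz functions that vanish near $0$, and let $Uf=\sum_{n\ge0}\Pb^nf$. Suppose $f\in\mathcal L$ vanishes on $\{|x|\le r_0\}$, and let $r=\max(|x|,|y|)$. Then $|f(gx)-f(gy)|\le C(|g||x-y|)^\varepsilon\mathbf 1_{\{|g|>r_0/r\}}$. A dyadic decomposition gives
\begin{equation}\label{U}
|Uf(x)-Uf(y)|\le C_f\Big(\frac{|x-y|}r\Big)^\varepsilon\sum_{j\ge0}2^{j\varepsilon}N(2^jr_0/r).
\end{equation}
In particular, under $(B)$ the function $Uf$ satisfies \eqref{hol} for some $K$. The next statement is our renewal theorem.

\begin{pro}\label{ren}
Assume $(B)$. For $f\in\mathcal L$ there is a unique $G^f\in\HH$ such that $Uf(x)-G^f(x)=o(|x|^\alpha)$ as $x\to0$.
\end{pro}

\begin{proof}
The functions $(Uf)_t$ satisfy \eqref{hol} with the same $K$, and $(Uf)_t$ is harmonic on $\{|x|\le r_0t\}$. Along some sequence $t_k\to\infty$ they converge locally uniformly to some $G\in\HH_K$. Lemma \ref{max}, applied to $(Uf)_{t_k}-G$, gives for large $k$
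\[
\limsup_{x\to0}\frac{|Uf(x)-G_{1/t_k}(x)|}{|x|^\alpha}\le C\sup_{1<|y|\le a}|(Uf)_{t_k}(y)-G(y)|+CK\omega(a).
\]
As $a$ is arbitrary, the left side tends to $0$ when $k\to\infty$. Take for $G^f$ a limit point of $G_{1/t_k}$ in the compact set $\HH_K$. Uniqueness follows from the formula for $\|\cdot\|$ in Proposition \ref{liou}.
\end{proof}

\section{Homogeneity at infinity of the stationary law}

From now on we assume $H$. In expressions involving both $R$ and $(Q,M)$, they are taken independent. Since $Uf-\Pb Uf=f$ and $|Uf(x)|\le C|x|^s$ for $s<\alpha$, stationarity gives
\begin{equation}\label{goldie}
\eta(f)=\E[Uf(MR+Q)-Uf(MR)],\qquad f\in\mathcal L .
\end{equation}

To prove that $(B)$ is necessary, we must work without it along suitable scales. Call a sequence $(n_k,t_k)$ of pairs of positive numbers \emph{admissible} if $t_k\to\infty$ and
\[
n_kN(t_k)\ge c,\qquad n_kN(u)\le C(t_k/u)^\alpha\quad(0<u\le t_k).
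\]
By Proposition \ref{green}, this implies $n_k\le Ct_k^\alpha$. Under $(B)$, the sequence $(t_k^\alpha,t_k)$ is admissible whenever $t_k\to\infty$.

If $(B)$ fails, $t^\alpha N(t)$ is unbounded, though bounded on bounded intervals. Choose $t_k\in(0,k]$ at which it is at least half of its supremum on $(0,k]$, and put $n_k=\lfloor1/N(t_k)\rfloor$. We obtain
\begin{equation}\label{peak}
\text{an admissible sequence with integers }n_k\to\infty\text{ and }t_k^\alpha/n_k\to\infty .
\end{equation}

\begin{pro}\label{limits}
Let $(n_k,t_k)$ be admissible. For $0<s<\alpha$ and $r>0$,
\begin{equation}\label{potter}
n_k\PP(|R|>t_k/r)+n_k\PP(|I+Z|>t_k/r)\le C_s(r^s+r^\alpha).
\end{equation}
Every vague limit point on $V\setminus\{0\}$ of the measures $n_k\,\mathrm{law}(R/t_k)$ is nonzero and invariant.
\end{pro}

\begin{proof}
We drop the index $k$, and we may assume $s>\varepsilon$. Let $T=\inf\{j:|\Pi_j|>t\}$. Lemma \ref{over}(a) gives
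\begin{equation}\label{TT}
n\,\E[(|\Pi_T|/t)^\alpha;T<\infty]\le C.
\end{equation}
By Lemma \ref{over}(b) and admissibility, $nN(t/r)\le C_s(r^s+r^\alpha)$ for all $r>0$.

Take $f\in\mathcal L$ with $f\ge\mathbf 1_{\{|x|\ge1\}}$, and apply \eqref{goldie} to $f(rx/t)$. With $\rho=\max(|MR+Q|,|MR|)$, the bound \eqref{U} yields
\[
n\PP(|R|>t/r)\le C\,\E\big[|Q|^\varepsilon(r^s\rho^{s-\varepsilon}+r^\alpha\rho^{\alpha-\varepsilon})\big]\le C(r^s+r^\alpha).
\]
Here we used $\E|Q|^\varepsilon|M|^{\alpha-\varepsilon}<\infty$ and $\E|R|^{\alpha-\varepsilon}<\infty$. We did not use $H_3$. For fixed $v$, the vector $(I+Z)^*v$ is the variable $R$ of the recursion with coefficients $(v,M^*)$. So \eqref{potter} follows.

Let $\Lambda$ be a limit point. Lemma \ref{over}(b) and \eqref{TT} give, for $a\geq1$,
\[
c\le nN(t)\le c_sa^s\,n\PP(T<\infty)+Ca^{s-\alpha}.
\]
Hence $n\PP(T<\infty)\ge c$. Applied to $M^*$, this says that $T'=\inf\{j:|M_1\cdots M_j|>t\}$ satisfies $n\PP(T'<\infty)\ge c$.

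The affine hull of $\supp\eta$ is invariant, so it is $V$ by $H_3$. By compactness, there is $\gamma>0$ such that $\PP(|\ip uR-b|>\gamma)\ge\gamma$ for all unit vectors $u$ and all $b\in\R$. On $\{T'<\infty\}$ we have $R=R_0+gR'$, where $g=M_1\cdots M_{T'}$, the vector $R_0$ is known at time $T'$, and $R'$ is a fresh copy of $R$. Project on a unit vector $u$ with $|g^*u|=|g|>t$. This gives $n\PP(|R|>\gamma t)\ge c\gamma$. By \eqref{potter} no mass escapes to infinity, so $\Lambda\ne0$.

Finally let $f\in\mathcal L$ vanish on $\{|x|\le r_0\}$. For each matrix $g$, the quantity $n\E f(gR/t)$ tends to $\Lambda(f\circ g)$ along the subsequence, and is bounded by $C(|g|^s+|g|^\alpha)$. Hence $n\E f(MR/t)\to\Lambda(\Pb f)$. On the other hand, by \eqref{potter},
\[
n\E\Big|f\Big(\frac{MR+Q}t\Big)-f\Big(\frac{MR}t\Big)\Big|\le Cn\PP\Big(|Q|>\frac{r_0t}2\Big)+C\E\Big[\min\Big(1,\frac{|Q|}t\Big)(|M|^s+|M|^\alpha)\Big].
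\]
The right side tends to $0$, because $n\le Ct^\alpha$ and $\E|Q|^\alpha<\infty$. So $\Lambda(f)=\Lambda(\Pb f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail}]
If $(B)$ fails, the above proof along \eqref{peak} gives $t_k^\alpha\PP(|R|>\gamma t_k)\to\infty$. If $(B)$ holds, \eqref{potter} gives $\PP(|R|>t)=O(t^{-\alpha})$.

Assume $(B)$. For $G$ satisfying \eqref{hol}, put $\nu(G)=\E[G(MR+Q)-G(MR)]$. The integrand is dominated by the integrable variable $K|Q|^\varepsilon(|Q|+|MR|)^{\alpha-\varepsilon}$. Define $\Lambda(f)=\nu(G^f)$ for $f\in\mathcal L$. By uniqueness in Proposition \ref{ren}, $\Lambda$ is linear and $\Lambda(f_t)=\nu((G^f)_t)$. By \eqref{goldie} and dominated convergence,
\[
\eta(f_t)-\Lambda(f_t)=\nu\big((Uf)_t-(G^f)_t\big)\to0\qquad(t\to\infty).
\]
The functional $\nu$ is continuous on $\HH_K$. So, by Proposition \ref{liou}, $\Lambda(f_{e^y})$ is almost periodic in $y$, and constant under $(A)$.

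The range of an almost periodic function consists of limit points at $+\infty$. Therefore $\Lambda$ is positive. It defines a Radon measure with
\begin{equation}\label{Lb}
\Lambda_t(|x|>r)\le Cr^{-\alpha}\qquad(t,r>0),
\end{equation}
and the conclusions extend to $C_c(V\setminus\{0\})$ by uniform approximation. Using simultaneous almost periods for a countable dense family of test functions, we see that $\Lambda$ is a vague limit point of $t^\alpha\mathrm{law}(R/t)$. By Proposition \ref{limits}, it is nonzero and invariant.
\end{proof}

\section{Fourier operators and the proof of Theorem \ref{main}}

Since $S_n^x-S_n^y=\sum_{k=1}^n\Pi_k(x-y)$ stays bounded, the starting point plays no role. We use the stationary chain $X_n$, with sums $S_n$. We work in one of two settings:

\smallskip\noindent
(I) $\alpha<2$, and $(n,t)$ runs through an admissible sequence with integers $n\to\infty$;\\
(II) $\alpha=2$, $(B)$ holds, and $t=\sqrt{n\log n}$.
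\smallskip

Fix $q\le1$ with $q<\alpha$ and $nt^{-2q}\to0$. Any $q>\alpha/2$ in this range will do in (I), and we take $q=1$ if $\alpha>1$. Then
\begin{equation}\label{small}
|1-\psi_v(x)|+|F_v(x)|\le C|v|^q|x|^q .
\end{equation}
In both settings,
\begin{equation}\label{trunc}
n\,\E\min(1,b^2|I+Z|^2/t^2)\le C(b^{\alpha/2}+b^\alpha)\qquad(b>0).
\end{equation}
In (I), this follows by integrating \eqref{potter} with $s=\alpha/2$. In (II), the bound $\PP(|I+Z|>r)\le Cr^{-2}$ shows that the left side is at most $Cb^2(1+\log^+(t/b))/\log n$.

The next lemma shows that $1+\eta(F_w)$ can play the role of the dominant eigenvalue of the Fourier operator $P_wf=P(\mathcal X_wf)$.

\begin{lemma}\label{dec}
Fix $v\in V$ and $L>0$. Put $w=v/t$ and $\lambda=\eta(F_w)$, and suppose that $n\operatorname{Re}\lambda$ is bounded. Then
\[
\E[\xi\,\mathcal X_w(S_k)]=\E[\xi]\,e^{k\lambda}+o(1),
\]
uniformly in $k\le Ln$ and in random variables $|\xi|\le1$ such that $(\xi,X_0)$ is independent of $(Q_j,M_j)_{j\ge1}$.
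\end{lemma}

\begin{proof}
Write $Z=(I+Z')M_1$, where $Z'$ is a copy of $Z$ independent of $(Q_1,M_1)$. The function $D=P_w\psi_w-\psi_w$ satisfies $\eta(D)=\lambda$ and
\[
D(x)=\E\big[\mathcal X_w((I+Z')M_1x)\,\big(\mathcal X_w((I+Z')Q_1)-1\big)\big].
\]
Since $\min(1,a)\min(1,b)\le\min(1,ab)$, the bound \eqref{trunc} and $\E(|M||Q|)^{\alpha/2}<\infty$ give
\begin{align*}
|D(x)-D(y)|&\le4\,\E\min\big(1,|w|^2|I+Z'|^2|M_1||Q_1||x-y|\big)\\
&\le Cn^{-1}\big(|x-y|^{\alpha/4}+|x-y|^{\alpha/2}\big).
\end{align*}
Put $D^\circ=D-\lambda$, and recall that $X_\ell^x-X_\ell^y=\Pi_\ell(x-y)$. Integrating in $y$ against $\eta$, we find $\rho<1$ such that
\begin{equation}\label{mix}
|P^\ell D^\circ(x)|\le Cn^{-1}\rho^\ell(1+|x|^{\alpha/2})\qquad(\ell\ge0).
\end{equation}

Let $\phi_k=\E[\xi\mathcal X_w(S_k)\psi_w(X_k)]$. By the Markov property, $\phi_{k+1}=(1+\lambda)\phi_k+\epsilon_k$, where
\[
\epsilon_k=\lambda\,\E[\xi\mathcal X_w(S_k)(1-\psi_w(X_k))]+\E[\xi\mathcal X_w(S_k)D^\circ(X_k)].
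\]
By \eqref{small}, the first term is $O(t^{-2q})=o(1/n)$. The second is always $O(1/n)$. If $k\ge\ell$, replace $S_k$ by $S_{k-\ell}$ in it and use \eqref{mix}. This bounds it by
\[
Cn^{-1}\rho^\ell+Cn^{-1}\E\big[\min(2,|w||S_\ell|)(1+|X_\ell|^{\alpha/2})\big].
\]
Letting $n\to\infty$ and then $\ell\to\infty$, we obtain $\sum_{k\le Ln}|\epsilon_k|\to0$.

We have $n|\lambda|^2\to0$ and $|1+\lambda|=1+O(1/n)$. Hence $\phi_k=e^{k\lambda}\phi_0+o(1)$. By \eqref{small}, removing the factor $\psi_w$ from $\phi_k$ and $\phi_0$ costs $o(1)$.
\end{proof}

\begin{lemma}\label{exp}
In setting (I), suppose that $n\,\mathrm{law}(R/t)\to\Lambda'$ vaguely. Then
\[
n\eta(F_{v/t})-in\ip v{\E\delta(R/t)}\to C_{\Lambda'}(v),
\]
and $C_{\Lambda'}$ is continuous. In setting (II), the limit $\Sigma$ exists, its range is the span of $\supp\Lambda$, and
\[
n\eta(F_{v/t})-in\ip{v/t}m\to-\tfrac12\ip v{\mathsf Cv},
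\]
where $\mathsf C$ is the covariance matrix in Theorem \ref{main}(3).
\end{lemma}

\begin{proof}
In (I), note that $F_{v/t}(x)=F_v(x/t)$. The continuous function $F_v-i\ip v\delta$ is bounded if $\alpha\le1$, and is $O(|x|)$ at infinity if $\alpha>1$. Near $0$ it is $O(|x|)$ if $\alpha<1$, and $O(|x|^{1+q})$ if $\alpha\ge1$. These bounds are locally uniform in $v$. So \eqref{potter}, with $s$ close to $\alpha$, gives the necessary uniform integrability.

In (II), let $\Lambda^0=\lim_{Y\to\infty}Y^{-1}\int_0^Y\Lambda_{e^y}\,dy$. By \eqref{Lb} and dominated convergence, this measure is invariant. It is $2$-homogeneous, so $\Lambda^0=\sigma\otimes r^{-3}dr$ in polar coordinates. A nonnegative almost periodic function with mean zero vanishes. Hence $\supp\sigma$ and $\supp\Lambda$ have the same span.

Take a continuous $\theta\ge0$ supported in $[1,2]$, with $\int\theta(r)\,dr/r=1$, and let $f(x)=xx^*\theta(|x|)$. Since $\PP(|R|>r)=O(r^{-2})$,
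\[
\Sigma(r):=\E[RR^*;|R|\le r]=\int_0^{\log r}\eta(f_{e^y})\,dy+O(1).
\]
By Theorem \ref{tail}, $\Sigma(r)/\log r\to\Lambda^0(f)=\int xx^*d\sigma(x)=\Sigma$. We have $\ip u{\Sigma u}=2\Lambda^0(|\ip ux|>1)$, so invariance gives $\Sigma=\E M\Sigma M^*$.

Let $\bar Z=\E Z=z(I-z)^{-1}$ and $w=v/t\neq0$. Then $\psi_w(x)=1+i\ip w{\bar Zx}+O((|w||x|)^{3/2})$. For $|w||x|\le1$ this gives
\[
F_w(x)-i\ip wx=-\tfrac12\ip wx^2-\ip wx\ip w{\bar Zx}+O\big((|w||x|)^{5/2}\big).
\]
For $|w||x|>1$, the left side is $O(|w||x|)$. Therefore
\[
\eta(F_w)-i\ip wm=-\tfrac12\ip w{(I+2\bar Z)\Sigma(1/|w|)w}+O(|w|^2).
\]
Since $\log(1/|w|)\sim\frac12\log n$, the claim holds with $2\mathsf C=\Sigma+\bar Z\Sigma+\Sigma\bar Z^*$. This matrix equals $(I-z)^{-1}(\Sigma-z\Sigma z^*)(I-z^*)^{-1}$. Finally, $\Sigma-z\Sigma z^*=\E(M-z)\Sigma(M-z)^*$.
\end{proof}

\begin{lemma}\label{nondeg}
Let $E$ be the span of $\supp\Lambda'$ in setting (I), and of $\supp\Lambda$ in setting (II). Say that $v$ is degenerate if $\operatorname{Re}C_{\Lambda'}(bv)=0$ for all real $b$, resp.\ if $\ip v{\mathsf Cv}=0$. Then $v$ is degenerate if and only if $\ip v{Zx}$ is non-random for all $x\in E$. Some $v$ is not degenerate.
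\end{lemma}

\begin{proof}
The measures are invariant. So their supports, with $0$ added, are $\Gamma$-invariant, and so is $E$.

In (I), put $h=\mathcal X_v\psi_v$. Then $\Pb h=\psi_v$, $|h|=|\psi_v|$ and $F_v=h-\psi_v$. Hence $-2\operatorname{Re}F_v=|1-h|^2-|1-\Pb h|^2$. The function $|1-h|^2$ is $\Lambda'$-integrable, because $2q>\alpha$. By invariance we may replace it by $\Pb|1-h|^2$, which gives
\begin{equation}\label{var}
-2\operatorname{Re}C_{\Lambda'}(v)=\int\E|h(Mx)-\psi_v(x)|^2\,d\Lambda'(x).
\end{equation}
Suppose that this vanishes. By continuity, $\psi_v(x)=\mathcal X_v(gx)\psi_v(gx)$ for $x\in\supp\Lambda'\cup\{0\}$ and $g\in\supp\bar\mu$. Iterating, and using $\Pi_nx\to0$, we get $\psi_v(x)=\mathcal X_v(Zx)$ a.s. If this holds for all multiples of $v$, then $\ip v{Zx}$ is non-random. The converse follows from \eqref{var}, since $h(M_1x)=\E[\mathcal X_v(Zx)\mid M_1]$.

In (II), $v$ is degenerate if and only if $\ip v{(I-z)^{-1}(M-z)x}=0$ a.s.\ for all $x\in E$. The equivalence follows from the martingale expansion
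\[
Zx-\bar Zx=\sum_{k\ge1}(I-z)^{-1}(M_k-z)\Pi_{k-1}x .
\]

Suppose that every $v$ is degenerate. Then $Z|_E$ is a non-random map $z_0\in\End(E)$, and $(I+z_0)M=z_0$ on $E$. The range of $I+z_0$ contains that of $z_0$, so it is $E$. Thus $M|_E$ is a non-random map $g$, and $|g^j|\to0$ by $H_1$. By invariance, the measure of $\{|x|>r\}$ is at most that of $\{|x|>r/|g^j|\}$, which tends to $0$. So the measure is zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\alpha<2$ and $(B)$. Then $(n,t_n)$ is admissible. Every subsequence has a further subsequence along which $n\,\mathrm{law}(R/t_n)$ converges to some $\Lambda'$. Along it, $\Lambda_{t_n}\to\Lambda'$ by Theorem \ref{tail}, and $C_{\Lambda_{t_n}}\to C_{\Lambda'}$ by \eqref{Lb}. By Lemmas \ref{dec} and \ref{exp}, the characteristic function of $S_n/t_n-d_n$ converges to the continuous function $\exp C_{\Lambda'}$. The limit law is not a Dirac mass, by Lemma \ref{nondeg}. This proves the first part of 2), and tightness.

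Under $(A)$ we have $\Lambda'=\Lambda$. For joint laws, apply Lemma \ref{dec} to the last increment, taking for $\xi$ the exponential factor of the earlier increments, and use induction. By homogeneity of $\Lambda$, for $b>0$ we have $C_\Lambda(bv)=b^\alpha C_\Lambda(v)$, up to an imaginary term linear in $v$ when $\alpha=1$. So the limit is $\alpha$-stable. The same argument in setting (II) proves 3).

Now suppose that $\alpha<2$ and $(B)$ fails. Along a subsequence of \eqref{peak}, the three lemmas show that $S_{n_k}/t_k$, suitably centred, converges to a non-Dirac law. Since $t_k/n_k^{1/\alpha}\to\infty$, no sequence $n^{-1/\alpha}(S_n-b_n)$ can be tight. This completes 1).

The first statement of 4) is Lemma \ref{nondeg}. If $\Gamma$ is irreducible, then $E=V$, and $v$ is degenerate exactly when $Z^*v$ is non-random. If $v\ne0$ and $Z^*v=w$ a.s., then $M^*(v+w)=w$ a.s., and $u=v+w\neq0$. Conversely, suppose $M^*u=w$ a.s.\ with $u\ne0$, and put $v=u-w$. Iteration gives $Z^*v=w$, and $v\ne0$ because $\Pi_n^*u\to0$.
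\end{proof}

\section{On aperiodicity and on the limit laws: examples}

We first record an elementary fact about analytic functions.

\begin{lemma}\label{anal}
Let $T$ be an invertible linear map of $\R^k$ with $r(T)<1$, and let $\Phi$ be analytic near $0$. Let $\mathcal Y\subset\R^k$ be such that, for each $y\in\mathcal Y$, $\Phi(T^ny)=0$ for all large $n$. Then $\Phi$ vanishes near $0$ on the Zariski closure of $\mathcal Y$.
\end{lemma}

\begin{proof}
Use complex Jordan coordinates for $T$, with eigenvalues $\lambda_j$. Let $p_\lambda$ be the sum of the Taylor monomials of $\Phi$ whose exponents $(k_j)$ satisfy $\prod\lambda_j^{k_j}=\lambda$. It is a polynomial, and $p_\lambda(T^ny)$ is $\lambda^n$ times a polynomial in $n$. For $y\in\mathcal Y$ and $0<\rho<\rho'$, the finite sum $\sum_{|\lambda|>\rho}p_\lambda(T^ny)$ is $O(\rho'^n)$. Taking $\rho'$ close to $\rho$, we see that each of its terms vanishes identically in $n$. So every $p_\lambda$ vanishes on $\mathcal Y$, hence on its Zariski closure. Finally, $\Phi=\sum p_\lambda$ near $0$.
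\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}(b)]
Let $F\ne0$ be as in $(A)$, with $\tau\neq0$, and let $W,e$ be as in Proposition \ref{green}. For each $\rho>0$, homogeneity and continuity give $|F(x+w)-F(x)|\le\rho|x|^\alpha+C_\rho|w|^\alpha$. Since $\Pb^nF=F$, $(B)$ holds and $W$ is subcritical, $F$ is a function on $V/W$.

Normalize $\max|F|/e=1$. Put $\mathcal K=\{|F|=e\}\subset V/W$, and $\varphi=F/e$ on $\mathcal K\setminus\{0\}$. For $0\neq x\in\mathcal K$, equality holds in $|F(x)|\le\E|F(Mx)|\le\E e(Mx)=e(x)$. Thus the closed cone $\mathcal K$ is $\Gamma$-invariant, and
\[
\varphi(gx)=\varphi(x)\quad(g\in\Gamma,\ gx\ne0),\qquad\varphi(tx)=t^{i\tau}\varphi(x).
\]
The span $E$ of $\mathcal K$ is critical, since $e$ is harmonic and nonzero on it.

\emph{Case (i).} Let $g$ be as in the statement, and $r=r(g|_E)$. For a suitable $x\in\mathcal K$, the vectors $g^{2n}x/|g^{2n}x|$ converge to some $y\in\mathcal K$ with $g^2y=r^2y$. Hence $r^{2i\tau}=1$, which contradicts density.

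\emph{Case (ii).} Here $W=0$ and $E=V$. Let $\Gamma'=\Gamma\cap GL(V)$, and let $\mathcal S$ be the closure of $\R_+^*\Gamma'$ in $\End(V)$. For $h\in\mathcal S$ and $x\in\mathcal K$ with $hx\ne0$, put $\chi(h)=\varphi(hx)/\varphi(x)$. This does not depend on $x$, since it equals $\lim t_n^{i\tau}$ whenever $t_ng_n\to h$ with $g_n\in\Gamma'$. So $\chi$ is continuous on $\mathcal S\setminus\{0\}$, and $\chi(hh')=\chi(h)\chi(h')$ when $hh'\ne0$.

Let $k$ be the least rank of a nonzero element of $\mathcal S$. By irreducibility, some $h\in\mathcal S$ of rank $k$ has $h^2\ne0$, and so has exactly $k$ nonzero eigenvalues. Take $g_0\in\Gamma'$ with a multiple close to $h$. It has $k$ eigenvalues of larger modulus than all the others. Let $\pi$ be the corresponding spectral projection, with image $Y$ and kernel $Y'$. The limit points of $g_0^n/|g_0^n|$ vanish on $Y'$, so they are invertible on $Y$. Hence $g_0|_Y/r(g_0)$ lies in a compact group, and $\pi\in\mathcal S$.

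Write $\hat g=\pi g\pi\in\End(Y)$. The nonzero $\hat h$, for $h\in\mathcal S$, are invertible. Those with determinant $\pm1$ form a compact semigroup, hence a group $L_1$. So the nonzero $\hat h$ form the Lie group $L=\R_+^*L_1$. Since $\Gamma'$ is not conjugate to a semigroup of similarities, $k<d$. We have $\chi(\hat h)=\chi(h)$ when $\hat h\neq0$, and $\chi|_L$ is a character. Write $\chi(\exp X)=e^{i\ell(X)}$ on $\operatorname{Lie}L$, and extend $\ell$ linearly to $\End(Y)$. Then $\ell(I_Y)=\tau$.

Let $G$ be the Zariski closure of $\R_+^*\Gamma'$ in $GL(V)$, with Lie algebra $\mathfrak g$. Compact linear groups are algebraic, so $L$ is open in its Zariski closure. Hence $\hat X\in\operatorname{Lie}L$ for $X\in\mathfrak g$. If $\hat\gamma$ and $\hat g$ are invertible, then
\[
\widehat{\gamma g}=\hat\gamma\,(I+b_\gamma y_g)\,\hat g,\qquad b_\gamma=\hat\gamma^{-1}\pi\gamma(I-\pi),\qquad y_g=(I-\pi)g\pi\hat g^{-1}.
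\]
For such $\gamma,g\in\Gamma'$ with $b_\gamma y_g$ small, multiplicativity of $\chi$ gives $\ell(\log(I+b_\gamma y_g))=0$. Moreover $y_{g_0^ng}=g_0^ny_gg_0^{-n}$, and conjugation by $g_0$ has spectral radius less than $1$ on $\operatorname{Hom}(Y,Y')$. By Lemma \ref{anal}, the identity $\ell(\log(I+b_\gamma y_g))=0$ holds for all $g\in G$ near $I$.

Differentiating in $g$, we get $\ell(b_\gamma X\pi)=0$ for $X\in\mathfrak g$. This identity is rational in $\gamma$, so it holds for $\gamma\in G$ near $I$. Differentiating in $\gamma$, we get $\ell(\pi X'(I-\pi)X\pi)=0$ for $X,X'\in\mathfrak g$. Since $\ell$ vanishes on the brackets of $\operatorname{Lie}L$, it follows that $\ell(\hat X)=0$ for all $X\in[\mathfrak g,\mathfrak g]$.

Let $X_0\in\mathfrak g$ be the logarithm of the hyperbolic Jordan component of $g_0$. Then $\hat X_0=\log r(g_0)\,I_Y$, and $a=\operatorname{tr}X_0/d<\log r(g_0)$ because $k<d$. By strong irreducibility, $\mathfrak g$ acts irreducibly. So it is reductive, and its centre lies in $\R I$ or in $\R I+\R J$ with $J^2=-I$. In the latter case $\operatorname{tr}(JX_0)=0$, since $J$ preserves the real eigenspaces of $X_0$. Also $\operatorname{tr}X=\operatorname{tr}(JX)=0$ on $[\mathfrak g,\mathfrak g]$. In both cases, therefore, $X_0-aI\in[\mathfrak g,\mathfrak g]$. Thus $\tau(\log r(g_0)-a)=0$, a contradiction.
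\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $a$ have a density with compact support in $(0,\infty)$, and $\E a^\alpha=1$. Independently, let $\xi\geq1$ satisfy $\PP(\xi>r)=r^{-p}$. Given $1=r_1<r_2<\cdots\to\infty$, let $\beta=\pm\xi e_{\iota}\in\R^2$. Here the sign is fair and independent, and $\iota=1$ or $2$ according as $\xi\in[r_k,r_{k+1})$ with $k$ odd or even. On $\R^2\times\R$ take
\[
M=a\begin{pmatrix}I_2&\beta\\0&1\end{pmatrix},\qquad Q=(0,0,1).
\]
The unipotent factor of $\Pi_n$ has polynomially growing moments of every order $s<p$. Hence $\kappa(s)=\E a^s$ for $s<p$. For the same reason $(A)$ holds, since $|\E a^{\alpha+i\tau}|<1$ for $\tau\neq0$. Conditions $H_2$, $H_3$ and the stated moment bounds are clear. Condition $(B)$ fails, since $\E|\Pi_n|^\alpha\ge\E|\beta_1+\dots+\beta_n|^\alpha\to\infty$.

The first two coordinates of $S_n^0$ are
\[
(S_n^{(1)},S_n^{(2)})=\sum_jw_j\beta_j,\qquad w_j=\sum_{j\in \mathcal I\subset[2,n]}\ \prod_{i\in \mathcal I}a_i,
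\]
where $\mathcal I$ runs over integer intervals. Let $|w|$ be the Euclidean norm of $(w_j)$. Since $\PP(a>1)>0$, we have $|w|\to\infty$ a.s.

Fix $L$. The intervals with at most $2L$ elements contribute at most a constant $C_L$ to $w_j$. A longer interval containing $j$ contains $j+i$ or $j-i$, for each $1\leq i\le L$. Hence $w_j-C_L\le w_{j+i}+w_{j-i}$, and so $L(w_j-C_L)_+^2\le2|w|^2$. It follows that $\max_jw_j/|w|\to0$ a.s.

Consider the auxiliary model in which $\iota=1$ whenever $\xi\ge r_k$, and condition on the $a_i$. The second coordinate of $\beta$ is bounded and symmetric, so $S_n^{(2)}/|w|$ is tight. The first is symmetric with infinite variance, so its characteristic function $\phi$ satisfies $(1-\phi(u))/u^2\to\infty$ at $0$. Thus $\prod_j\phi(uw_j/|w|)\to0$ for $u\ne0$, and $|S_n^{(1)}|/|w|\to\infty$ in probability. Therefore $S_n^{(2)}/S_n^{(1)}\to0$ in probability. The same holds with the two coordinates exchanged.

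We now choose the $r_k$ inductively. Given $r_1,\dots,r_k$, keep the value of $\iota$ at $r_k$ on all of $[r_k,\infty)$. Choose $n_k>n_{k-1}$ such that, in this model, the above ratio at time $n_k$ is below $1/k$ in modulus with probability greater than $1-1/k$. Then choose $r_{k+1}>2r_k$ with $n_k\PP(\xi\ge r_{k+1})<1/k$. In the final model, $S^{(2)}_{n_k}/S^{(1)}_{n_k}\to0$ in probability along odd $k$, and $S^{(1)}_{n_k}/S^{(2)}_{n_k}\to0$ along even $k$.

Suppose that $(S_n^0-b_n)/s_n$ converges in law to $\zeta$. By symmetry, $S_n^{(1)}/s_n$ and $S_n^{(2)}/s_n$ are tight. The two subsequences then show that the first two coordinates of $\zeta$ are constant. The third coordinate of the chain is a one-dimensional recursion, to which Theorem \ref{main}(2) applies with $(A)$. If the third coordinate of $\zeta$ were not constant, convergence of types would give $s_n\asymp n^{1/\alpha}$. Since $(B)$ fails, this contradicts Theorem \ref{main}(1). So $\zeta$ is constant.
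\end{proof}

\begin{example}\label{AR}
We end with a degenerate limit under Condition $C$ of \cite{GGL}. Take
\[
M=\begin{pmatrix}a&b\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Let $(a,b)=(2,1)$ with a small probability $p>0$, and let $(a,b)$ be uniform on $[0.1,0.2]^2$ otherwise. In the second case $M$ contracts the norm $\max(|x_1|,0.7|x_2|)$ by the factor $0.7$. So the Lyapunov exponent is negative for small $p$, while $\kappa(s)\ge p(1+\sqrt2)^s\to\infty$. The matrices and their inverses are bounded. They are proximal and have no common eigenline, which gives \emph{i-p}. There is no common fixed point. Thus Condition $C$ holds. However, $X_n$ has the form $(U_n,U_{n-1})$, so $\ip{(1,-1)}{S_n}=U_n-U_0$. The limit law is therefore carried by a line. In accordance with Theorem \ref{main}(4), $M^*e_2=e_1$ is non-random.
\end{example}

\end{document}
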